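\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,latexsym,theorem}
\usepackage{enumerate}
\usepackage{a4wide}

\newenvironment{proof}{\noindent\textbf{Proof\ }}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
{\theorembodyfont{\rmfamily}\newtheorem{remark}{Remark}}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fper}{\mathcal{F}_{\rm per}}
\newcommand{\T}{\mathcal{T}_{\eps}}
\newcommand{\Tin}{\mathcal{T}_{\eps}^{\rm in}}
\newcommand{\Tbl}{\mathcal{T}_{\eps}^{\rm bl}}
\newcommand{\Oin}{\Omega_{\eps}^{\rm in}}

\begin{document}

\title{A short proof of the $\sqrt\eps$ error estimate for Darcy's law\\ under low regularity of data and geometry}
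\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lozinski recently proved that Darcy's law approximates steady Stokes flow in an $\eps$-periodically perforated Lipschitz domain with an error of order $\sqrt\eps$, as soon as the homogenized pressure satisfies $f-\nabla p^\ast\in H^1$. The solid may be connected, touch the wall, and lose its periodicity near the wall. We give a shorter proof of this theorem under the same hypotheses. It rests on one observation: the two-scale velocity and the Darcy velocity have nearly the same flux through each face of the $\eps$-mesh. The former can therefore be made exactly divergence free by small local corrections, and the estimate follows from the energy identity. The proof uses neither a flux corrector nor a mesh-dependent pressure norm.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Omega\subset\R^d$, $d\geqslant2$, be a bounded domain from which the closure of an open set $B^\eps$, the solid, is removed. Given $f\in L^2(\Omega)^d$, the Stokes flow in $\Omega^\eps=\Omega\setminus\overline{B^\eps}$ is governed by
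\begin{equation}\label{stokes}
  -\Delta u^\eps+\nabla p^\eps=f,\quad \Div u^\eps=0\quad\text{in }\Omega^\eps,\qquad u^\eps=0\quad\text{on }\partial\Omega^\eps .
\end{equation}
Outside a layer of width $O(\eps)$ along $\partial\Omega$, the solid repeats with period $\eps$ an open obstacle $B$ contained in $Y=(0,1)^d$. We write $\F=Y\setminus\bar B$ for the fluid cell and $\Fper=\R^d\setminus\bigcup_{k\in\Z^d}(\bar B+k)$ for the periodic fluid region.

The limit $\eps\to0$ is described by the $\Z^d$-periodic weak solutions $(w_i,\pi_i)$, $i=1,\dots,d$, of
\begin{equation}\label{cell}
  -\Delta w_i+\nabla\pi_i=e_i,\quad\Div w_i=0\quad\text{in }\Fper,\qquad w_i=0\quad\text{on }\partial\Fper,\qquad\int_\F\pi_i=0 .
\end{equation}
Both are extended by zero to the solid, so that $w_i\in H^1_{\rm loc}(\R^d)^d$ is divergence free in $\R^d$ and $\pi_i\in L^2_{\rm loc}(\R^d)$. Let $W$ be the matrix with columns $w_i$, and let $K=\int_YW$ be the permeability. The homogenized pressure $p^\ast$ solves the Darcy problem
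\begin{equation}\label{darcy}
  \Div(Kg)=0\quad\text{in }\Omega,\qquad n\cdot Kg=0\quad\text{on }\partial\Omega,\qquad\text{where }g=f-\nabla p^\ast ,
\end{equation}
and one expects $(u^\eps,p^\eps)$ to be close to $(\eps^2W(\cdot/\eps)g,\,p^\ast)$.

Convergence goes back to Tartar \cite{Tartar80} for isolated obstacles and to Allaire \cite{allaire89} for a connected solid. Maru\v{s}i\'c-Paloka and Mikeli\'c \cite{Mik96} obtained the rate $\eps^{1/6}$ in the plane. For smooth data and obstacles, the sharp rate $\sqrt\eps$ is due to Jankowiak and Lozinski \cite{JL} when $d=2$, and to Shen \cite{shen22} and Balazi, Allaire and Omnes \cite{BAO} in general; see \cite{WXZ} for unsteady flow. Lozinski \cite{Loz} then reached the same rate for Lipschitz geometries and $g\in H^1(\Omega)^d$. Since $W(\cdot/\eps)g$ need not belong to $H^1$ in that setting, his estimate concerns the regularized velocity
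\begin{equation}\label{uhat}
  \hat u^\ast=\eps^2\,W(\cdot/\eps)\,I^0_\eps g ,
\end{equation}
where $I_\eps^0$ is an interpolation operator of Cl\'ement type \cite{clement}, recalled below.

The aim of this note is to simplify the proof of Lozinski's theorem. The main obstacle is that $\hat u^\ast$ is not divergence free. Its divergence is $O(\eps^{3/2})$ in $L^2$, which is just the accuracy required of $\nabla\hat u^\ast$, but inverting the divergence on $\Omega^\eps$ generally costs a factor $\eps^{-1}$. In \cite{Loz} this loss is avoided by means of a mesh-dependent pressure norm, a discrete Poincar\'e inequality and two inf-sup conditions for this norm, a skew-symmetric flux corrector, and a velocity correction that cancels the face terms produced by the corrector. We replace all of these by two elementary facts.
\begin{itemize}
\item The cost of finding $z\in H^1_0(\Omega^\eps)^d$ with $\Div z=\Div V$ is controlled by $\Div V$ and by the net fluxes of $V$ through the faces of the mesh. The size of $V$ plays no role (Lemma~\ref{lemLift}).
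\item The columns of $W-K$ have zero flux through each side of the unit cube (Lemma~\ref{lemFlux}).
\end{itemize}
The field $V=\hat u^\ast-\eps^2Kg$ has the same divergence as $\hat u^\ast$, and it is as large as $\hat u^\ast$ itself. By the second fact, however, its fluxes are small. The first fact then gives a small $z$ such that $\hat u^\ast-z$ is divergence free, with the interior and the boundary layer treated at once. Lemma~\ref{lemLift} also supplies the test function for the pressure.

Several ingredients are borrowed. The setting, the interpolant and the computation of the residual come from \cite{Loz}, as does the idea of correcting the velocity by Bogovski\u{\i} fields on pairs of adjacent cells. Lemma~\ref{lemLift} is a variant of the restriction operators of Tartar and Allaire \cite{Tartar80,allaire89} (see also \cite[Lemma~3.3]{JL}), and is closely related to the velocity--pressure inf-sup lemma of \cite{Loz}. It is proved by splitting a function into local pieces of zero mean, as in \cite{bogovskii,DRS}. Local Bogovski\u{\i} corrections are also used for the boundary layer in \cite{WXZ}. Lemma~\ref{lemFlux} is a classical property of periodic solenoidal fields, and the final energy argument is standard, cf.\ \cite[Section~3]{shen22}. Our contribution is to apply these tools to the fluxes of $\hat u^\ast-\eps^2Kg$. No result of \cite{Loz} is used. Besides the usual Poincar\'e and trace inequalities, we quote only the solvability of the divergence equation on John domains.

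\section{Assumptions and main result}\label{secAssmp}

We restate the hypotheses of \cite{Loz}.

\begin{assumption}[periodic pattern]\label{AssPattern}
The obstacle $B\subset Y$ is a non-empty open set. The fluid cell $\F$ and the double cells $\F^{(j)}=\big(\overline\F\cup(\overline\F+e_j)\big)^\circ$, $j=1,\dots,d$, are connected Lipschitz domains.
\end{assumption}

\begin{definition}[John domains]
We call a bounded domain $\omega$ a John domain with constant $J$ if some point $x_0\in\omega$ can be reached from every $x\in\omega$ along a curve $\gamma$ in $\omega$, parametrized by arc length from $\gamma(0)=x$, on which $\dist(\gamma(t),\partial\omega)\geqslant t/J$.
\end{definition}
Bounded Lipschitz domains are John domains, and $J$ is unchanged by translations and dilations.

A \emph{mesh} $\T$ is a family of closed cells with disjoint interiors whose union is $\bar\Omega$. A \emph{face} is an intersection $F=T\cap T'$ of two distinct cells that has positive $(d-1)$-measure. The fluid parts attached to a cell and to a face are
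\[
  \F_T=T^\circ\cap\Omega^\eps,\qquad \F_F=(T\cup T')^\circ\cap\Omega^\eps .
\]

\begin{assumption}[perforated domain and mesh]\label{AssMesh}
The domain $\Omega$ is bounded, connected and Lipschitz. It has a mesh $\T$, split into interior cells $\Tin$ and layer cells $\Tbl$, with the following properties, in which all constants are independent of $\eps$.
\begin{enumerate}[(a)]
\item Each $T\in\Tin$ is a grid cube $\eps(\bar Y+k)$, $k\in\Z^d$, and $\F_T=\eps(\F+k)$.
\item All points of the layer cells lie within distance $c_0\eps$ of $\partial\Omega$.
\item For each $T\in\Tbl$, we have $|\F_T|\geqslant c_1\eps^d$ and $\operatorname{diam}T\leqslant c_2\eps$, and $\eps^{-1}T$ is Lipschitz with uniform constants. The set $\F_T$, and the sets $\F_F$ for all faces $F$ of $T$, are John domains with constant $J$.
\end{enumerate}
\end{assumption}
Let $\Oin$ denote the interior of the union of the interior cells.

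\begin{remark}[consequences of the assumptions]\label{remConseq}
\quad
\begin{enumerate}[(i)]
\item As the solid is the closure of an open set, (a) implies that $\Omega^\eps$ and $\eps\Fper$ coincide in $\Oin$. For a face between two interior cells, $\F_F$ is thus a translate of some $\eps\F^{(j)}$. After adjusting the constants, (c) therefore holds for \emph{all} cells.
\item The cells have diameter at most $C\eps$ and volume at least $c\eps^d$. Hence each of them has a bounded number of faces (a separate hypothesis in \cite{Loz}).
\item The cells being Lipschitz, the faces of $T$ partition $\partial T\cap\Omega$ up to a null set. The outer normals of $T$ and $T'$ are opposite a.e.\ on $T\cap T'$.
\end{enumerate}
\end{remark}

\paragraph{Interpolation operator.} For a node $a\in\eps\Z^d$, let $\varphi_a(x)=\prod_{s=1}^d(1-|x_s-a_s|/\eps)_+$. This hat function is supported in the cube $\omega_a=a+[-\eps,\eps]^d$, which is a union of interior cells when $a\in\Oin$. We set, componentwise for vector fields,
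\begin{equation}\label{defI}
  I_\eps^0v=\sum_{a\in\eps\Z^d}v_a\varphi_a,\qquad
  v_a=\frac1{|\omega_a|}\int_{\omega_a}v\quad\text{if }a\in\Oin,\qquad v_a=0\quad\text{otherwise}.
\end{equation}
The function $I^0_\eps v$ is Lipschitz and vanishes outside $\Oin$. On each interior cell it belongs to $\mathbb Q_1$, the space of polynomials of degree at most one in each variable. By Remark~\ref{remConseq}(i), the field \eqref{uhat} lies in $H^1_0(\Omega^\eps)^d$.

\begin{theorem}[Lozinski \cite{Loz}]\label{thmMain}
Suppose that Assumptions~\ref{AssPattern} and~\ref{AssMesh} hold and that $0<\eps\leqslant1$. Let $(u^\eps,p^\eps)\in H^1_0(\Omega^\eps)^d\times L^2(\Omega^\eps)$ and $p^\ast\in H^1(\Omega)$ be weak solutions of \eqref{stokes} and \eqref{darcy}, with $\int_{\Omega^\eps}p^\eps=\int_{\Omega^\eps}p^\ast=0$. If $f-\nabla p^\ast\in H^1(\Omega)^d$, then
\begin{equation}\label{mainest}
  \frac{1}{\eps^2}\|u^\eps-\hat u^\ast\|_{L^2(\Omega^\eps)}+\frac1\eps\|\nabla(u^\eps-\hat u^\ast)\|_{L^2(\Omega^\eps)}+\|p^\eps-p^\ast\|_{L^2(\Omega^\eps)}\leqslant C\sqrt\eps\,\|f-\nabla p^\ast\|_{H^1(\Omega)},
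\end{equation}
where $C$ depends only on $\Omega$, $\F$ and the constants of Assumption~\ref{AssMesh}.
\end{theorem}

\begin{remark}
In \cite{Loz} the theorem is stated for $d=2,3$, and the Darcy problem is written with $A^\ast=K/|\F|$, which gives the same $p^\ast$. The proof below applies in every dimension $d\geqslant2$.
\end{remark}

\section{Auxiliary results}\label{secLemmas}

From now on, $C$ denotes constants with the same dependence as in Theorem~\ref{thmMain}.

\paragraph{Notation.} Functions on $\Omega^\eps$ are extended by zero. The norm of $L^2(D)$ is $\|\cdot\|_D$, while $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\Omega)$. We put $\psi_\eps=\psi(\cdot/\eps)$ for periodic $\psi$, write $(\nabla v)_{ab}=\partial_bv_a$, and sum over the repeated index $i$. For each face $F=T\cap T'$ we fix an order of its two cells, let $n_F$ be the normal pointing from $T$ to $T'$, and define the flux
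\[
  m_F(V)=\int_FV\cdot n_F .
\]

\subsection{Poincar\'e and trace inequalities}

\begin{lemma}\label{lemBasic}
Let $\Omega_t=\{x\in\Omega:\dist(x,\partial\Omega)\leqslant t\}$ for $t>0$, and let $F$ be a face of a cell $T$. Then
\begin{align}
  \|v\|_{\Omega_t}^2&\leqslant C\big(t\|v\|^2_{\partial\Omega}+t^2\|\nabla v\|^2\big)&&\text{for }v\in H^1(\Omega),\label{strip}\\
  \|v\|&\leqslant C\eps\|\nabla v\|&&\text{for }v\in H^1_0(\Omega^\eps),\label{poin}\\
  \eps^{-d}m_F(V)^2&\leqslant C\big(\eps^{-2}\|V\|_T^2+\|\nabla V\|^2_T\big)&&\text{for }V\in H^1(T^\circ)^d.\label{trace}
\end{align}
\end{lemma}

\begin{proof}
For $t$ below some $t_0(\Omega)$, the strip $\Omega_t$ is covered by a fixed number of subsets of $\Omega$ of the form $\{x'\in U,\ 0<x_d-\gamma(x')<Ct\}$, in coordinates where $\partial\Omega$ is the graph of a Lipschitz function $\gamma$. Apply $\int_0^\ell|v|^2\leqslant2\ell|v(0)|^2+2\ell^2\int_0^\ell|v'|^2$ on the vertical segments, with $\ell=Ct$, and integrate in $x'$. This gives \eqref{strip}. For $t\geqslant t_0$, \eqref{strip} follows from the Friedrichs inequality $\|v\|\leqslant C(\|v\|_{\partial\Omega}+\|\nabla v\|)$.

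For \eqref{poin}, the layer cells are covered by \eqref{strip} with $t=c_0\eps$. On an interior cell $T$, the function $v$ vanishes on a translate of $\eps B$, so that $\|v\|_T\leqslant C\eps\|\nabla v\|_T$ by the scaled Poincar\'e inequality.

Finally, \eqref{trace} follows by scaling from the trace inequality $\|V\|_{L^1(\partial\hat T)}\leqslant C\|V\|_{H^1(\hat T)}$ on the uniformly Lipschitz sets $\hat T=\eps^{-1}T$, see \cite[Theorem~1.5.1.10]{grisvard}.
\end{proof}

\subsection{Face fluxes and the divergence equation}

The next statement is due to Bogovski\u{\i} \cite{bogovskii} for Lipschitz domains, and to Acosta, Dur\'an and Muschietti \cite{ADM} for John domains; see also \cite{DRS}.

\begin{lemma}[Bogovski\u{\i} operator]\label{lemBog}
If $\omega$ is a John domain with constant $J$ and $h\in L^2(\omega)$ has zero mean, then $h=\Div z$ for some $z\in H^1_0(\omega)^d$ with $\|\nabla z\|_\omega\leqslant C(d,J)\|h\|_\omega$.
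\end{lemma}

\begin{lemma}[lifting into the fluid]\label{lemLift}
Let $V\in H^1(\Omega)^d$ satisfy $V\cdot n=0$ on $\partial\Omega$ and $\Div V=0$ a.e.\ in $\Omega\setminus\Omega^\eps$. Then there is $z\in H^1_0(\Omega^\eps)^d$ such that
\begin{equation}\label{lift}
  \Div z=\Div V,\qquad\|\nabla z\|^2\leqslant C\Big(\|\Div V\|^2+\eps^{-d}\sum_Fm_F(V)^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $h=\Div V$ and $\chi_T=\mathbf 1_{\F_T}/|\F_T|$. For each cell $T$ and each face $F=T\cap T'$, let
\[
  h_T=h\mathbf 1_T-\Big(\int_Th\Big)\chi_T,\qquad h_F=m_F(V)\,(\chi_T-\chi_{T'}).
\]
By the divergence theorem, $\int_Th$ is the sum of the outward fluxes of $V$ through the faces of $T$. Hence $\sum_Fh_F=\sum_T(\int_Th)\chi_T$, that is,
\[
  h=\sum_Th_T+\sum_Fh_F .
\]
The functions $h_T$ and $h_F$ have zero mean and vanish a.e.\ outside the John domains $\F_T$ and $\F_F$, respectively. Moreover, $\|h_T\|\leqslant\|h\|_T$ and $\|h_F\|^2\leqslant C\eps^{-d}m_F(V)^2$. Apply Lemma~\ref{lemBog} to each of them, and let $z$ be the sum of the resulting fields. The domains overlap boundedly by Remark~\ref{remConseq}(ii), whence \eqref{lift}.
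\end{proof}

\subsection{Interpolation and the fluxes of the cell velocities}

\begin{lemma}[interpolation error]\label{lemInterp}
For $v\in H^1(\Omega)$, we have $\|v-I^0_\eps v\|+\eps\|\nabla I^0_\eps v\|\leqslant C\sqrt\eps\,\|v\|_{H^1(\Omega)}$.
\end{lemma}

\begin{proof}
Since $\sum_a\varphi_a=1$, we have $I^0_\eps v-v=\sum_a(v_a-v)\varphi_a$ and $\nabla I^0_\eps v=\sum_a(v_a-v)\nabla\varphi_a$ a.e.\ in $\Omega$. The cubes $\omega_a$ overlap boundedly and $|\varphi_a|+\eps|\nabla\varphi_a|\leqslant C$, so that
\[
  \|v-I^0_\eps v\|^2+\eps^2\|\nabla I^0_\eps v\|^2\leqslant C\sum_a\|v-v_a\|^2_{\omega_a\cap\Omega}.
\]
If $a\in\Oin$, then $\|v-v_a\|_{\omega_a}\leqslant C\eps\|\nabla v\|_{\omega_a}$ by the Poincar\'e--Wirtinger inequality. Any other node lies outside $\Omega$ or in a layer cell. For such a node, $v_a=0$ and $\omega_a\cap\Omega\subset\Omega_t$ with $t=(c_0+\sqrt d)\eps$. The sum is therefore at most $C(\eps^2\|\nabla v\|^2+\|v\|^2_{\Omega_t})$, and we conclude by \eqref{strip} and the trace inequality on $\Omega$.
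\end{proof}

\begin{lemma}[fluxes of the cell velocities]\label{lemFlux}
For every $c\in\R^d$, the field $(W_\eps-K)c$ has zero flux through each side of each grid cube $\eps(\bar Y+k)$.
\end{lemma}

\begin{proof}
The field $b=(W-K)c\in H^1_{\rm loc}(\R^d)^d$ is periodic, divergence free and of zero mean. Thus, for $j=1,\dots,d$,
\[
  0=\int_Yb_j=\int_Y\Div(y_jb)=\int_{\partial Y}y_j\,b\cdot n=\int_{\partial Y\cap\{y_j=1\}}b\cdot n ,
\]
because the contributions of the sides $y_l=0$ and $y_l=1$ cancel for $l\neq j$. The claim follows by periodicity and scaling.
\end{proof}

\begin{remark}[products with periodic functions]
Let $\psi\in L^2(Y)$ be extended periodically, let $T$ be a grid cube, and let $P\in\mathbb Q_1$. As in \cite{Loz}, the equivalence of norms on $\mathbb Q_1$ gives
\begin{equation}\label{prod}
  \|\psi_\eps P\|_T\leqslant\eps^{d/2}\|\psi\|_Y\|P\|_{L^\infty(T)}\leqslant C\|\psi\|_Y\|P\|_T .
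\end{equation}
This also applies to the derivatives of $P$, which belong to $\mathbb Q_1$.
\end{remark}

\section{Proof of Theorem~\ref{thmMain}}\label{secProof}

Set $G=I^0_\eps g$, so that $\hat u^\ast=\eps^2G_i(w_i)_\eps$, and define
\[
  r=u^\eps-\hat u^\ast,\qquad q=(p^\eps-p^\ast)\mathbf 1_{\Omega^\eps},\qquad\delta=\|g-G\|+\eps\|\nabla G\|+\eps\|g\|_{H^1(\Omega)} .
\]
Lemma~\ref{lemInterp} gives $\delta\leqslant C\sqrt\eps\,\|g\|_{H^1(\Omega)}$. In view of \eqref{poin}, it suffices to show that
\begin{equation}\label{goal}
  \|\nabla r\|\leqslant C\eps\delta\qquad\text{and}\qquad\|q\|\leqslant C\delta .
\end{equation}

\paragraph{The residual.} Let $v\in H^1_0(\Omega^\eps)^d$. Since $f=g+\nabla p^\ast$, the weak form of \eqref{stokes} reads
\begin{equation}\label{weak}
  (\nabla u^\eps,\nabla v)-(q,\Div v)=(g,v).
\end{equation}
Put $S_i=\nabla w_i-\pi_i\mathrm I$ and $\hat p=\eps G_i(\pi_i)_\eps$. Then
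\[
  \nabla\hat u^\ast-\hat p\,\mathrm I=\eps G_i(S_i)_\eps+\eps^2(w_i)_\eps\otimes\nabla G_i .
\]
By \eqref{cell}, we have $-\Div\big(\eps(S_i)_\eps\big)=e_i$ in $\eps\Fper$. We may test this equation with $G_iv$, which belongs to $H^1_0(\Omega^\eps\cap\Oin)^d$ because $G$ is Lipschitz and vanishes outside $\Oin$. Summing over $i$, we get
\[
  \eps\big(G_i(S_i)_\eps,\nabla v\big)+\eps\big((S_i)_\eps\nabla G_i,v\big)=(G,v).
\]
The last two identities and \eqref{weak} yield
\begin{equation}\label{erreq}
  (\nabla r,\nabla v)-(q-\hat p,\Div v)=R(v),
\end{equation}
where
\[
  R(v)=(g-G,v)+\eps\big((S_i)_\eps\nabla G_i,v\big)-\eps^2\big((w_i)_\eps\otimes\nabla G_i,\nabla v\big).
\]
From \eqref{prod} and \eqref{poin} we obtain
\begin{equation}\label{resbound}
  |R(v)|\leqslant C\eps\delta\,\|\nabla v\|,\qquad\|\hat p\|\leqslant C\eps\|G\|\leqslant C\delta .
\end{equation}

\paragraph{The divergence correction.} Consider the field
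\[
  V=\hat u^\ast-\eps^2Kg\in H^1(\Omega)^d .
\]
By \eqref{darcy}, it satisfies $V\cdot n=0$ on $\partial\Omega$ and $\Div V=\Div\hat u^\ast=\eps^2(w_i)_\eps\cdot\nabla G_i$. So Lemma~\ref{lemLift} applies to $V$, and $\|\Div V\|\leqslant C\eps\delta$ by \eqref{prod}.

To estimate the fluxes of $V$, let $G_T$ be the mean of $G$ over a cell $T$, and define on $T$
\[
  V_T=V-\eps^2(W_\eps-K)G_T=\eps^2\big[(W_\eps-K)(G-G_T)+K(G-g)\big].
\]
Every face $F$ belongs to a cell $T$ for which $m_F(V)=m_F(V_T)$. Indeed, if one of the two cells sharing $F$ is a layer cell, we choose that one, as $G_T=0$ there. Otherwise $F$ is a whole side of a grid cube, and we use Lemma~\ref{lemFlux}. Furthermore,
\[
  \|V_T\|_T+\eps\|\nabla V_T\|_T\leqslant C\eps^2\big(\|g-G\|_T+\eps\|\nabla G\|_T+\eps\|\nabla g\|_T\big).
\]
This is clear on a layer cell, where $G=0$. On an interior cell it follows from \eqref{prod}, applied with $\psi=W-K$ and $\psi=\nabla W$, and from $\|G-G_T\|_T\leqslant C\eps\|\nabla G\|_T$. Using \eqref{trace} and summing over the faces, we find
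\[
  \eps^{-d}\sum_Fm_F(V)^2\leqslant C\sum_T\big(\eps^{-2}\|V_T\|_T^2+\|\nabla V_T\|^2_T\big)\leqslant C\eps^2\delta^2 .
\]
Lemma~\ref{lemLift} thus provides $z\in H^1_0(\Omega^\eps)^d$ with
\begin{equation}\label{zbound}
  \Div z=\Div\hat u^\ast,\qquad\|\nabla z\|\leqslant C\eps\delta .
\end{equation}

\paragraph{The velocity.} The field $v=r+z\in H^1_0(\Omega^\eps)^d$ is divergence free. Inserting it into \eqref{erreq} and using \eqref{resbound} and \eqref{zbound}, we get
\[
  \|\nabla v\|^2=R(v)+(\nabla z,\nabla v)\leqslant C\eps\delta\,\|\nabla v\| .
\]
Hence $\|\nabla r\|\leqslant\|\nabla v\|+\|\nabla z\|\leqslant C\eps\delta$.

\paragraph{The pressure.} Since $\int_\Omega q=0$, Lemma~\ref{lemBog} on $\Omega$ gives $U\in H^1_0(\Omega)^d$ with $\Div U=q$ and $\|U\|_{H^1(\Omega)}\leqslant C\|q\|$. By \eqref{trace}, $\eps^{-d}\sum_Fm_F(U)^2\leqslant C\eps^{-2}\|q\|^2$. Lemma~\ref{lemLift}, applied to $U$, then gives $v\in H^1_0(\Omega^\eps)^d$ with $\Div v=q$ and $\|\nabla v\|\leqslant C\eps^{-1}\|q\|$. With this $v$, \eqref{erreq}, \eqref{resbound} and the velocity bound yield
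\[
  \|q\|^2=(\nabla r,\nabla v)-R(v)+(\hat p,q)\leqslant C\eps\delta\,\|\nabla v\|+C\delta\|q\|\leqslant C\delta\|q\| .
\]
Both estimates in \eqref{goal} are established, and with them the theorem.\hfill$\Box$

\end{document}
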